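# Exact convergence criteria for the geometric recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric recursion of Andersen, Borot and Orantin attaches mapping class group invariant vectors to bordered surfaces by summing over excisions of pairs of pants. We prove its convergence under weaker hypotheses on the target theory and on the initial data, and show that for functions on Teichmüller space the new hypothesis is necessary.

We then fix the topological type $(g,n)$. For kernels bounded as in the original theorem, with polynomial weight $t$, the critical decay exponent is $(2+t)(3g-3+n)$, and we find the optimal growth of the amplitudes. For arbitrary measurable data, the geometric recursion converges absolutely in $L^1_{\rm loc}$ if and only if the associated topological recursion converges. This equivalence fails in general for convergence almost everywhere. For kernels given by a bounded measurable profile we recover it from a zero–one law for lengths of multicurves.

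## 1. Introduction

The geometric recursion (GR) of Andersen, Borot and Orantin [ABO] turns Mirzakhani's generalisation of McShane's identity [M1] into a general method for constructing mapping class group invariant objects. Each step of the construction is an infinite sum, and the main theorem of [ABO] gives sufficient conditions for these sums to converge. We weaken these conditions, and for functions on Teichmüller space we obtain criteria which are necessary and sufficient.

### 1.1 Main result

A target theory assigns to each bordered surface $\Sigma$ a topological vector space $E(\Sigma)$, together with glueing maps $\Theta_P$ and length functions. Elements growing at most polynomially with the boundary lengths are called *tempered*, and they form a subspace ${}^\flat E(\Sigma)$. Precise definitions are in Sections 2 and 3.

Initial data $(A,B,C,D)$ prescribe $\Omega_\Sigma=A$ for a pair of pants and $\Omega_\Sigma=D$ for a one-holed torus. The amplitudes are multiplicative under disjoint union, and for connected $\Sigma$ with $\chi_\Sigma\le -2$,
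$$
\Omega_\Sigma=\sum_{[P]\in\mathcal P_\Sigma}\Theta_P(X_P,\Omega_{\Sigma-P}).\tag{1.1}
$$
Here $P$ runs over the embedded pairs of pants containing the first boundary component. We have $X_P=B$ if $P$ contains a second boundary component of $\Sigma$, and $X_P=\frac12C$ otherwise. Let $\gamma_P$ be the part of $\partial P$ interior to $\Sigma$. We call
$$
x(P)=\big[\ell(\gamma_P)-\ell(\partial P\cap\partial\Sigma)\big]_+
$$
the *excess* of $P$. In [ABO, Theorem 1.1], the kernels must decay faster than every power of the excess, against one fixed polynomial weight. The number of pairs of pants of zero excess must also be uniformly bounded (the "small pair of pants" axiom).

**Theorem 1.1.**

(a) *Let $E$ be a target theory as in Section 3.1, where no small pair of pants axiom is imposed. Suppose that $A,D$ are tempered and $B,C$ are rapidly decreasing (Definition 3.1). Then the series (1.1) converge absolutely for every seminorm and define a functorial assignment $\Sigma\mapsto\Omega_\Sigma\in{}^\flat E(\Sigma)$. All data admissible in [ABO] satisfy these hypotheses.*

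(b) *For functions on Teichmüller space, kernels $B,C$ yield the conclusion of* (a) *for all tempered $A,D$ if and only if the following holds. For all $\varepsilon,s>0$ there exist $M,t$ such that, for arguments at least $\varepsilon$,*
$$
|B(L_1,L_2,\ell)|\le M\frac{(1+L_1+L_2)^t}{(1+\ell)^s},\qquad |C(L_1,\ell,\ell')|\le M\frac{(1+L_1)^t}{(1+\ell+\ell')^s}.\tag{1.2}
$$

The excess has disappeared, and $t$ may depend on $s$. For instance, the scale invariant kernels $e^{-\ell/(L_1+L_2)}$ and $e^{-(\ell+\ell')/L_1}$ satisfy (1.2) but are not admissible in [ABO].

### 1.2 Optimal decay on Teichmüller spaces

Now fix $\Sigma$ of type $(g,n)$ with $2g-2+n\ge2$. Put $N=3g-3+n$ and $|L|=L_1+\dots+L_n$. Let $|\Omega|_\Sigma:\mathcal T_\Sigma\to[0,\infty]$ be the amplitude of the data $(|A|,|B|,|C|,|D|)$.

We say that GR *converges absolutely* at $\sigma$ if $|\Omega|_\Sigma(\sigma)<\infty$. It *converges normally* if the series (1.1) for $|\Omega|_\Sigma$ is summable in supremum norm on each compact subset of $\mathcal T_\Sigma$. This is the mode of convergence used in [ABO].

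For $t\ge0$ and $\varphi:[0,\infty)\to[0,\infty)$, the *model data* of type $(t,\varphi)$ are
$$
\begin{aligned}
A&=\textstyle\prod_{i=1}^3(1+L_i)^t, & B&=(1+L_1)^t(1+L_2)^t\,\varphi([\ell-L_1-L_2]_+),\\
D&=(1+L_1)^t, & C&=(1+L_1)^t\,\varphi([\ell+\ell'-L_1]_+).
\end{aligned}
$$
Data are *dominated by* $(t,\varphi)$ if, on each thick part $\mathcal T^\varepsilon$, they are bounded in absolute value by a constant times the model data. The hypothesis of [ABO, Corollary 1.3] is domination by $(t,(1+x)^{-s})$ for every $s$.

**Theorem 1.2.** *Let $\varphi$ be nonincreasing and $I=\int_0^\infty\varphi(x)\,x^{(2+t)N-1}dx$.*

(a) *If $I<\infty$, then GR converges normally for all data dominated by $(t,\varphi)$, and*
$$
|\Omega|_\Sigma\le K_\varepsilon\,(1+|L|)^{tN}\prod_{i=1}^n(1+L_i)^t\quad\text{on }\mathcal T_\Sigma^\varepsilon.\tag{1.3}
$$
*If $\varphi\ne0$, the total degree $t(N+n)$ cannot be lowered.*

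(b) *If $I=\infty$, then GR for the model data diverges at every point of $\mathcal T_\Sigma$.*

So a single exponent $s>(2+t)(3g-3+n)$ suffices, and no smaller one does. For $t=0$ the amplitudes are bounded on thick parts, uniformly in the boundary lengths. By comparison, the argument of [ABO] loses $6g-6+2n$ powers of these lengths at each step, so its exponents are quadratic in $\chi_\Sigma$.

For $t=0$ we can also remove monotonicity. Put $\varphi^*(x)=\sup_{x'\ge x}\varphi(x')$.

**Theorem 1.3.** *Let $\varphi$ be bounded and measurable, with positive infimum on each bounded interval. Consider the model data of type $(0,\varphi)$.*

(a) *For each $L\in\mathbb R_+^n$, GR converges almost everywhere on $\mathcal T_\Sigma(L)$ if $\int_0^\infty\varphi(x)x^{2N-1}dx<\infty$, and diverges almost everywhere otherwise.*

(b) *GR converges normally if and only if $\int_0^\infty\varphi^*(x)x^{2N-1}dx<\infty$.*

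### 1.3 Comparison with the topological recursion

For arbitrary measurable data, define $V^\varepsilon_{g,n}(L)\in[0,\infty]$ by the topological recursion with lengths cut off at $\varepsilon$:
$$
\begin{aligned}
V^\varepsilon_{g,n}(L)={}&\sum_{m=2}^n\int_\varepsilon^\infty|B(L_1,L_m,\ell)|\,V^\varepsilon_{g,n-1}(\ell,L_2,\dots,\widehat{L_m},\dots,L_n)\,\ell\,d\ell\\
&+\frac12\int_\varepsilon^\infty\!\!\int_\varepsilon^\infty|C(L_1,\ell,\ell')|\Big(V^\varepsilon_{g-1,n+1}(\ell,\ell',L_2,\dots,L_n)\\
&\qquad+\sum_{\substack{h+h'=g\\ J\sqcup J'=\{L_2,\dots,L_n\}}}V^\varepsilon_{h,1+\#J}(\ell,J)\,V^\varepsilon_{h',1+\#J'}(\ell',J')\Big)\ell\ell'\,d\ell\,d\ell'.
\end{aligned}
$$
Unstable terms are zero, $V^\varepsilon_{0,3}=|A|$, and $V^\varepsilon_{1,1}(L)=\int_{\mathcal M^\varepsilon_{1,1}(L)}|D|\,d\mu_{\rm WP}$.

We call the data *moderate* if each $X\in\{A,B,C,D\}$ has the following property. For all $\varepsilon,\lambda$ there is $M$ such that $|X(\sigma')|\le M|X(\sigma)|$ whenever $\sigma,\sigma'$ are $\varepsilon$-thick and the lengths of all simple closed curves, boundary included, agree up to a factor $\lambda$.

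**Theorem 1.4.** *Let $(A,B,C,D)$ be any measurable initial data and $L\in\mathbb R_+^n$.*

(a) *For $0<\varepsilon\le\min(1/(4N^2),L_1,\dots,L_n)$,*
$$
(1-2N^2\varepsilon)\,V^\varepsilon_{g,n}(L)\le\int_{\mathcal M^\varepsilon_{g,n}(L)}|\Omega|_\Sigma\,d\mu_{\rm WP}\le V^\varepsilon_{g,n}(L).
$$
*Hence GR converges absolutely in $L^1_{\rm loc}(\mathcal T_\Sigma(L))$ if and only if $V^\varepsilon_{g,n}(L)<\infty$ for all $\varepsilon>0$.*

(b) *For moderate data, this is equivalent to absolute convergence at one point of $\mathcal T_\Sigma$, and to normal convergence.*

(c) *There are bounded data for which $V^\varepsilon_{g,n}=\infty$ and GR converges almost everywhere. There are also bounded data for which $V^\varepsilon_{g,n}=0$ and GR diverges at a prescribed point.*

For example, take $A=B=C=(L_1L_2L_3)^{-s}$ and $D=0$. Each cut contributes a factor $\int_\varepsilon^\infty\ell^{1-2s}d\ell$. So GR converges normally in every topology exactly when $s>1$.

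### 1.4 Earlier work and perspectives

The applications of GR in [A1, A2] keep superpolynomial decay, and we know of no earlier necessary condition. Theorem 1.1(a) follows the inductive scheme of [ABO]. The replacement of pairs of pants by orthogeodesics in Section 4.3 also comes from there.

Several other ideas are borrowed.

- Lemma 4.1 is the nondivergence argument of Minsky and Weiss [MW], in the simple case of twist flows. Much finer results on twist tori are in [CF].
- Counting orbits by averaging over moduli space is a device of Margulis and Mirzakhani, used for the lengths of individual components in [AH, L].
- Theorem 6.1 is an analogue of Schmidt's theorem on lattice points in Borel sets [S], and is likewise proved by second moments.
- The expansion of lengths over train paths in Section 6.1 is in the spirit of Thurston [T] and Bonahon [Bo].

Our necessity statements concern functions on Teichmüller space, and not every target theory. For completely arbitrary data we do not have an exact criterion for convergence almost everywhere. Theorem 1.4(c) shows that it cannot be the convergence of the topological recursion.

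## 2. Background on surfaces and excisions

We follow [ABO, §2]. Surfaces are compact and oriented. Each component has negative Euler characteristic and a distinguished boundary component $b_1$. We write $\Gamma$ for the pure mapping class group of $\Sigma$. We write $M'_\Sigma$ for the set of primitive multicurves, that is, unions of disjoint, non-homotopic, essential, non-peripheral simple closed curves.

The set $\mathcal P_\Sigma$ consists of the homotopy classes of embedded pairs of pants containing $b_1$ whose complement has only components of negative Euler characteristic. When $\gamma_P$ has two components, they are ordered. Each component of $\Sigma-P$ takes as distinguished boundary the first component of $\gamma_P$ that it contains.

There are finitely many $\Gamma$-orbits in $\mathcal P_\Sigma$, and the map $[P]\mapsto\gamma_P\in M'_\Sigma$ is at most two-to-one. The sum of the numbers $3g-3+n$ over the components of $\Sigma-P$ is $N-\#\pi_0(\gamma_P)$.

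Repeat the excisions until only pairs of pants and one-holed tori remain. This gives a set $\mathcal Q_\Sigma$ of *excision sequences*, again with finitely many orbits. Each $Q\in\mathcal Q_\Sigma$ cuts $\Sigma$ along a multicurve $c_Q$ with labelled components.

Throughout, $K$ and $\kappa$ denote large and small positive constants which may change from line to line.

## 3. The geometric recursion for rapidly decreasing kernels

### 3.1 Target theories

We use the following part of the structure in [ABO, §3]. Each $E(\Sigma)$ is a complete Hausdorff locally convex space, with seminorms $|\cdot|_{k,\alpha}$ indexed by $k\in\mathscr I_\Sigma$ and $\alpha\in\mathscr A^k_\Sigma$. There are continuous bilinear maps $\sqcup$ for disjoint unions, and
$$
\Theta_P:E(P)\times E(\Sigma-P)\to E(\Sigma)
$$
for glueings. There are nonnegative length functions $l_{k,\alpha}$ on simple closed curves and boundary components, extended additively. All of this is functorial, and so are the initial data.

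An element $v$ is tempered ("bounded" in [ABO]) if for each $k$ there is $u\ge0$ with
$$
\sup_\alpha|v|_{k,\alpha}\,(1+l_{k,\alpha}(\partial\Sigma))^{-u}<\infty.
$$
We impose two axioms. The first is used implicitly in [ABO] whenever $\Sigma-P$ is disconnected.

**Union.** If $v,v'$ are tempered, so is $v\sqcup v'$.

**Polynomial growth.** For each $k$ there are $K,d$ such that $\#\{c\in M'_\Sigma: l_{k,\alpha}(c)\le y\}\le K(1+y)^d$ for all $\alpha$ and $y\ge0$.

**Definition 3.1.** The kernels $B,C$ are *rapidly decreasing* if the following holds for every $\Sigma$, every $k\in\mathscr I_\Sigma$ and every orbit $\mathcal O\subset\mathcal P_\Sigma$. There exist $j\in\mathscr I_{\Sigma-P}$ and $K$, and for every $s>0$ there exist $M,t$, such that for all $\alpha\in\mathscr A^k_\Sigma$ and $[P]\in\mathcal O$, some $\alpha'\in\mathscr A^j_{\Sigma-P}$ satisfies
$$
l_{j,\alpha'}(\partial(\Sigma-P))\le K\,l_{k,\alpha}(\partial(\Sigma-P))\tag{3.1}
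$$
and, for all mapping class group invariant $v$,
$$
|\Theta_P(X_P,v)|_{k,\alpha}\le M\,|v|_{j,\alpha'}\,\frac{(1+l_{k,\alpha}(\partial\Sigma))^t}{(1+l_{k,\alpha}(\gamma_P))^s}.\tag{3.2}
$$

### 3.2 Convergence

**Proof of Theorem 1.1(a).** We argue by induction on $-\chi_\Sigma$. Fix $k$ and an orbit $\mathcal O$, and write $l=l_{k,\alpha}$.

The surfaces $\Sigma-P$ with $[P]\in\mathcal O$ are isomorphic, and $\Omega_{\Sigma-P}$ is functorial and tempered. By (3.1) there are therefore $K,u$, independent of $P$, $\alpha$ and $s$, with
$$
|\Omega_{\Sigma-P}|_{j,\alpha'}\le K(1+l(\partial\Sigma))^u(1+l(\gamma_P))^u.
$$
Apply (3.2) with $s=u+d+2$. The term indexed by $P$ has seminorm at most
$$
K(1+l(\partial\Sigma))^{u+t}(1+l(\gamma_P))^{-d-2}.
$$
By polynomial growth, the sum of the last factor over $\mathcal O$ is bounded independently of $\alpha$. Thus (1.1) converges absolutely and its sum is tempered. A morphism of surfaces acts continuously and permutes the terms, which gives functoriality.

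For data admissible in [ABO], the restriction axiom of that paper gives (3.1). Its decay axiom gives, with $t_0$ independent of $s$,
$$
|\Theta_P(X_P,v)|_{k,\alpha}\le M_s|v|_{j,\alpha'}\,(1+l(\partial\Sigma))^{t_0}(1+l(\gamma_P))^{t_0}(1+x(P))^{-s}.
$$
Since $1+l(\gamma_P)\le(1+x(P))(1+l(\partial\Sigma))$, this implies (3.2). ∎

## 4. Teichmüller theory preliminaries

Let $\mathcal T_\Sigma$ be the Teichmüller space of hyperbolic metrics with geodesic boundary. Let $\mathcal T_\Sigma(L)$ be the slice with boundary lengths $L$, and $\mathcal M_{g,n}(L)=\mathcal T_\Sigma(L)/\Gamma$. For $\varepsilon\in(0,1)$, a superscript $\varepsilon$ means that all simple closed geodesics, boundary included, have length at least $\varepsilon$.

We use the following standard facts [Bu, M1].

- The space $\mathcal M^\varepsilon_{g,n}(L)$ is compact.
- Lengths of curves change by a bounded factor as $\sigma$ ranges over a compact set.
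- Interior simple closed geodesics of length less than $1$ are disjoint, so there are at most $N$ of them. Non-simple closed geodesics are longer than $1$.
- In Fenchel–Nielsen coordinates $\mu_{\rm WP}=\prod d\ell_i\,d\tau_i$, and the volume of $\mathcal M_{g,n}(L)$ is a polynomial of degree $2N$.

We also use Mirzakhani's integration formula. Up to a positive constant, the integral over $\mathcal M_{g,n}(L)$ of $\sum f(\ell_\sigma(\gamma_1),\dots,\ell_\sigma(\gamma_k))$, summed over an orbit of labelled multicurves, equals $\int fV\prod\ell_i\,d\ell_i$. Here $V$ is the volume polynomial of the cut surface.

### 4.1 Lengths of broken geodesics

Let a simple closed curve $\alpha$ cross a primitive multicurve $c$ essentially, $m\ge1$ times. Then $\alpha$ is homotopic to a right-angled broken geodesic. This alternates between orthogeodesics of the cut surface, of lengths $\delta_1,\dots,\delta_m$, and segments of $c$, of signed lengths $u_1,\dots,u_m$. The sign is positive when one turns left on reaching $c$.

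Computing the holonomy along this path shows that $e^{\ell(\alpha)/2}$ is the Perron eigenvalue of the product of the positive matrices
$$
\begin{pmatrix}e^{u_k/2}&0\\0&e^{-u_k/2}\end{pmatrix}\begin{pmatrix}\cosh(\delta_k/2)&\sinh(\delta_k/2)\\ \sinh(\delta_k/2)&\cosh(\delta_k/2)\end{pmatrix}.\tag{4.1}
$$
A twist by $u$ along a component of $c$ adds $u$ to those $u_k$ which lie on that component.

### 4.2 Twisting into the thick part

**Lemma 4.1.** *Let $\varepsilon\le\frac12$ and $c\in M'_\Sigma$. Suppose that all simple closed curves not crossing $c$, including the boundary and the components of $c$, have $\sigma$-length at least $\varepsilon$. Twist $\sigma$ along each component $\gamma$ of $c$ by an independent uniform amount in $[0,\ell_\sigma(\gamma)]$. The result lies in $\mathcal T^\varepsilon_\Sigma$ with probability at least $1-2N^2\varepsilon$.*

**Proof.** Fix one component $\gamma$ and the twists along the others. Let $\alpha$ cross $\gamma$ exactly $m\ge1$ times, and let $\ell_u(\alpha)$ be its length after a twist by $u$ along $\gamma$.

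The Perron eigenvalue dominates the diagonal entries and is monotone in the entries. So (4.1), applied to $\gamma$, gives a constant $u_\alpha$ with
$$
\ell_u(\alpha)\ge m|u-u_\alpha|,\qquad |\ell_u(\alpha)-\ell_{u'}(\alpha)|\le m|u-u'|.
$$
Hence $\{u\in\mathbb R:\ell_u(\alpha)<\varepsilon\}$ has measure at most $2\varepsilon/m$. If it is nonempty, then $\{u:\ell_u(\alpha)<1\}$ has measure at least $2(1-\varepsilon)/m$.

The Dehn twist along $\gamma$ acts freely on the curves crossing $\gamma$. Summing over representatives of its orbits, and counting only such curves, we get
$$
\int_0^{\ell(\gamma)}\#\{\alpha:\ell_u(\alpha)<\varepsilon\}\,du\le\frac{\varepsilon}{1-\varepsilon}\int_0^{\ell(\gamma)}\#\{\alpha:\ell_u(\alpha)<1\}\,du\le2N\varepsilon\,\ell(\gamma).
$$
There are at most $N$ components $\gamma$, and curves not crossing $c$ keep their lengths. ∎

### 4.3 Bounds on the number of pairs of pants

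Part (i) below is in [ABO, §4.2]. The case $y=0$ of (ii) is in [ABO, §4.3].

**Proposition 4.2.** *Let $\Sigma$ be connected with $\chi_\Sigma\le-2$. There is $K=K(g,n,\varepsilon)$ such that, for all $\sigma\in\mathcal T^\varepsilon_\Sigma$ and $y\ge0$:*

(i) $\#\{c\in M'_\Sigma:\ell_\sigma(c)\le y\}\le K(1+y)^{2N}$;

(ii) $\#\{[P]\in\mathcal P_\Sigma:x_\sigma(P)\le y\}\le K(1+y)^{2N}$;

(iii) *some $[P]\in\mathcal P_\Sigma$ has $x_\sigma(P)\le K$.*

**Proof.** On a shortest path from a point to $\partial\Sigma$, the points at distance $\varepsilon,2\varepsilon,\dots$ from the boundary are centres of disjoint embedded discs of radius $\varepsilon/2$. Comparing areas, every point lies within some distance $\varrho=\varrho(g,n,\varepsilon)$ of $\partial\Sigma$.

The points having at least two shortest paths to $\partial\Sigma$ form a finite graph, with vertices of valency at least $3$, onto which $\Sigma$ retracts [BE, Mo]. Join one point of each edge to the boundary by its two shortest paths. This gives at most $6g-6+3n$ disjoint essential arcs, of length at most $2\varrho$, which cut $\Sigma$ into discs.

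We claim that a geodesic path of length $y$ is homotopic to a path crossing these arcs at most $K(1+y)$ times. In the universal cover, the lifted arcs separate discs arranged in a tree. It thus suffices to count the lifts met by the path. A lift meeting a given segment of length $1$ lies in a ball of radius $2\varrho+1$. Corresponding points on distinct lifts of the same arc are at least $\varepsilon$ apart. So each such segment meets at most $K$ lifts, and the claim follows.

There are finitely many such arc systems up to diffeomorphism. Fix a reference metric for each. A multicurve with $m$ crossings has reference length at most $Km$. For a fixed metric there are at most $K(1+m)^{2N}$ such multicurves, by Dehn–Thurston coordinates. This proves (i), for any $N\ge1$.

For (ii), let $a_P$ be the simple orthogeodesic in $P$ from $b_1$ to the second boundary component of $\Sigma$ in $P$. If there is no second component, take the one from $b_1$ to itself. In these two cases hyperbolic trigonometry gives, respectively,
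$$
\cosh\ell(a_P)=\frac{\cosh\frac\ell2+\cosh\frac{L_1}2\cosh\frac{L_2}2}{\sinh\frac{L_1}2\sinh\frac{L_2}2},
$$
$$
\sinh^2\frac{\ell(a_P)}2=\frac{\cosh^2\frac\ell2+\cosh^2\frac{\ell'}2+2\cosh\frac{L_1}2\cosh\frac\ell2\cosh\frac{\ell'}2}{\sinh^2\frac{L_1}2}.
$$
Since $L_1,L_2\ge\varepsilon$, both formulae imply $\ell(a_P)\le x_\sigma(P)+K$.

Up to homotopy, $\gamma_P$ runs twice along $a_P$ and once along $\partial P\cap\partial\Sigma$. The boundary part meets the arc system a bounded number of times, however long it is. Thus $\gamma_P$ has a representative with at most $K(1+x_\sigma(P))$ crossings, and (ii) follows as (i) did.

For (iii), take an arc of the system with an endpoint on $b_1$. A regular neighbourhood of this arc and of the boundary components it meets determines an element of $\mathcal P_\Sigma$. Its excess is at most $4\varrho$. ∎

## 5. Convergence criteria on Teichmüller space

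Now $E(\Sigma)$ is the space of locally bounded measurable functions on $\mathcal T_\Sigma$. The maps $\sqcup$ and $\Theta_P$ multiply functions evaluated on the restricted metrics.

The indices are $k=\varepsilon$ and $\alpha=\sigma\in\mathcal T^\varepsilon_\Sigma$, and $l_{\varepsilon,\sigma}=\ell_\sigma$. The seminorm $|f|_{\varepsilon,\sigma}$ is the supremum of $|f|$ over those $\sigma'\in\mathcal T^\varepsilon_\Sigma$ whose simple closed curves have the same lengths as for $\sigma$ up to a factor $e^2$. Tempered functions are those bounded on each thick part by a polynomial in $|L|$.

The union axiom is clear, and polynomial growth is Proposition 4.2(i). The functions $A$ and $C$ are symmetric in their last two arguments, and $D$ is invariant under mapping classes.

Unfolding (1.1) gives $|\Omega|_\Sigma=\sum_{Q\in\mathcal Q_\Sigma}|F_Q|$. Here $F_Q$ is the product of the initial data over the pieces of $Q$. It is invariant under twisting along $c_Q$.

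### 5.1 Exact admissibility

**Proof of Theorem 1.1(b).** The bounds (1.2) are stable under multiplying lengths by bounded factors. They therefore give (3.1) and (3.2) with $j=\varepsilon$ and $\alpha'=\sigma|_{\Sigma-P}$. This proves sufficiency.

Suppose that the bound on $B$ fails for some $\varepsilon,s$. We may assume $\varepsilon\le1/16$. There are triples $(L_1^k,L_2^k,\ell_k)\in[\varepsilon,\infty)^3$ with
$$
|B(L_1^k,L_2^k,\ell_k)|\,(1+\ell_k)^s\ge k(1+L_1^k+L_2^k)^k.
$$
Choose distinct numbers $a_k\in[1,2]$ with $a_k\ne L_2^k$. Define a tempered function $A$ by $A(\ell_k,a_k,a_k)=(1+\ell_k)^s$, and $A=0$ elsewhere.

By Lemma 4.1 there is an $\varepsilon$-thick four-holed sphere $\sigma_k$ with boundary lengths $(L_1^k,L_2^k,a_k,a_k)$, in which a curve of length $\ell_k$ separates the first two boundaries from the others. At $\sigma_k$, every nonzero term of (1.1) equals $B(L_1^k,L_2^k,\ell_k)(1+\ell_k)^s$, and there is at least one. So the amplitude is not tempered.

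If the bound on $C$ fails, choose triples $(L_1^k,\ell_k,\ell'_k)$ in the same way. Take distinct $a_k\in[1,2]$, different from all the $\ell'_j$. Set $D=0$ and
$$
A(\ell_k,\ell'_k,a_k)=A(\ell_k,a_k,\ell'_k)=(1+\ell_k+\ell'_k)^s,
$$
with $A=0$ elsewhere. Lemma 4.1 gives an $\varepsilon$-thick two-holed torus with boundary lengths $(L_1^k,a_k)$, glued from two pairs of pants along curves of lengths $\ell_k,\ell'_k$. Again all nonzero terms of (1.1) are equal, and the amplitude is not tempered. ∎

### 5.2 Integration over the thick part

**Lemma 5.1.** *Let $\varepsilon$ be as in Theorem 1.4(a). Let $(f_Q)$ be a $\Gamma$-equivariant family of nonnegative measurable functions on $\mathcal T_\Sigma(L)$, indexed by an orbit in $\mathcal Q_\Sigma$. Suppose that $f_Q$ is invariant under twisting along $c_Q$, and vanishes when a simple closed curve not crossing $c_Q$ is shorter than $\varepsilon$. Then*
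$$
\int_{\mathcal M^\varepsilon_{g,n}(L)}\sum_Qf_Q\,d\mu_{\rm WP}\ge(1-2N^2\varepsilon)\int_{\mathcal M_{g,n}(L)}\sum_Qf_Q\,d\mu_{\rm WP}.
$$

**Proof.** Fix $Q$ and unfold both integrals to $\mathcal T_\Sigma(L)/\operatorname{Stab}(Q)$. The integrands become $\mathbf 1_{\mathcal T^\varepsilon_\Sigma}f_Q$ and $f_Q$.

For fixed $u_i\in[0,1]$, twist the $i$th component of $c_Q$ by $u_i$ times its length. This map descends to the quotient and preserves both $\mu_{\rm WP}$ and $f_Q$. By Tonelli's theorem we may therefore replace $\mathbf 1_{\mathcal T^\varepsilon_\Sigma}$ by its average over the $u_i$. By Lemma 4.1, this average is at least $1-2N^2\varepsilon$ wherever $f_Q\ne0$. ∎

**Proof of Theorem 1.4.** (a) Start from $(|A|,|B|,|C|,|D|)$. Set the kernels to zero when $\ell$ or $\ell'$ is less than $\varepsilon$, and set $|D|$ to zero outside the $\varepsilon$-thick part. Let $\Omega^\varepsilon$ be the resulting amplitude.

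For nonnegative data, integration over moduli space turns GR into the topological recursion, with values in $[0,\infty]$; see [ABO, §5.3]. Hence
$$
\int_{\mathcal M_{g,n}(L)}\Omega^\varepsilon\,d\mu_{\rm WP}=V^\varepsilon_{g,n}(L).
$$
On the $\varepsilon$-thick part we have $\Omega^\varepsilon=|\Omega|_\Sigma$, which gives the upper bound. The lower bound is Lemma 5.1, applied to each orbit of terms of $\Omega^\varepsilon$. The last assertion follows because the compact sets $\mathcal M^\varepsilon_{g,n}(L)$ exhaust moduli space.

(b) For moderate data, a point $\sigma_0$ and a compact set $\mathcal K$, we have $\sup_{\mathcal K}|F_Q|\le K|F_Q(\sigma_0)|$ uniformly in $Q$. So absolute convergence at one point implies normal convergence. This implies convergence in $L^1_{\rm loc}$, which implies convergence at some point.

(c) Take $(g,n)=(1,2)$, $A=1$ and $B=D=0$. Let $C(L_1,\cdot,\cdot)$ be the indicator function of the union of the rectangles $[k,k+2^{-k}]\times[1,2^k]$, for $k\ge1$, and of their reflections in the diagonal. Then
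$$
V^\varepsilon_{1,2}\ge\tfrac14\sum_{k\ge1}k2^{-k}(4^k-1)=\infty.
$$
By Mirzakhani's formula, the number of simple closed geodesics with length in $\bigcup_k[k,k+2^{-k}]$ is integrable over moduli space. So almost everywhere only finitely many terms of (1.1) are nonzero.

For the second example take $(g,n)=(0,4)$ and $A=1$. Let $B(L_1,L_2,\cdot)$ be the indicator function of the countable set of lengths of simple closed geodesics at the prescribed point. ∎

### 5.3 Optimal decay

**Proof of Theorem 1.2(a).** We prove (1.3) by induction. It holds for $\chi_\Sigma=-1$, and the condition $I<\infty$ passes to smaller values of $N$.

Let $\sigma\in\mathcal T^\varepsilon_\Sigma$ and $x=x_\sigma(P)$. The surface $\Sigma-P$ is $\varepsilon$-thick, with total boundary length at most $|L|+x$. Each cut curve contributes a factor at most $(1+|L|+x)^t$ to the product in (1.3), and lowers $N$ by one. The term indexed by $P$ is therefore at most
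$$
K\varphi(x)(1+|L|+x)^{tN}\prod_{i=1}^n(1+L_i)^t.\tag{5.1}
$$
Now $1+|L|+x\le(1+|L|)(1+x)$, and Proposition 4.2(ii) gives
$$
\sum_P\varphi(x_\sigma(P))(1+x_\sigma(P))^{tN}\le K\varphi(0)+K\sum_{k\ge0}2^{k(2+t)N}\varphi(2^k)<\infty.
$$
This proves (1.3).

On a compact set containing $\sigma_0$, (5.1) is at most $K(1+y)^{tN}\varphi([\kappa y-K]_+)$, where $y=\ell_{\sigma_0}(\gamma_P)$. This is summable by the same dyadic estimate and Proposition 4.2(i). So convergence is normal.

For the lower bounds, use the following sequence $Q_0$. First perform $g$ excisions which lower the genus and keep the surface connected. Then perform excisions of type $B$ until a pair of pants remains. The multicurve $c_{Q_0}$ has $N$ components. Number the steps from $0$, and let $e(i)$ be the step at which the $i$th component is cut. For the model data and $Q\in\Gamma Q_0$,
$$
F_Q=2^{-g}\prod_{j=1}^n(1+L_j)^t\prod_{i=1}^N(1+\ell_i)^t\prod_{\text{steps}}\varphi(\text{excess}).\tag{5.2}
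$$

Take $L_j=y$ and $\ell_i=2^{-e(i)-1}y$, with $y$ large. All excesses vanish, and by Lemma 4.1 the twists can be chosen so that the surface is $1/(4N^2)$-thick. Then (5.2) is at least $\kappa y^{t(N+n)}$. So the degree is optimal. ∎

**Proof of Theorem 1.2(b).** Fix $\sigma\in\mathcal T_\Sigma(L)$ and $\varepsilon$ as in Theorem 1.4(a). Choose a compact set $\mathcal K\subset\mathcal T_\Sigma(L)$ whose image contains $\mathcal M^\varepsilon_{g,n}(L)$. Let $\lambda\ge1$ bound the ratios of lengths between $\sigma$ and points of $\mathcal K$, in both directions. Put $\rho=4\lambda^2$ and $y=\rho^k$, with $k$ large.

At a point $\sigma'$, count the $Q\in\Gamma Q_0$ whose lengths satisfy
$$
y\rho^{-e(i)}\le\ell_i\le2y\rho^{-e(i)}\qquad(1\le i\le N).
$$
By Mirzakhani's formula, this count has integral $\kappa y^{2N}$ over moduli space. By Lemma 5.1, at least half of the integral comes from the thick part. So at some $\sigma'\in\mathcal K$ there are at least $\kappa y^{2N}$ such sequences.

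Measure these sequences with $\sigma$. The curves cut at a step $e\ge1$ have total length at most $4\lambda y\rho^{-e}=y\rho^{-(e-1)}/\lambda$. This is at most the length of the distinguished boundary at that step, so the excess is zero. At step $0$ the excess is at most $4\lambda y$. By (5.2), these sequences contribute at least
$$
\kappa\,y^{(2+t)N}\varphi(4\lambda y)
$$
to $|\Omega|_\Sigma(\sigma)$.

Their first curve has $\sigma$-length in $[y/\lambda,2\lambda y]$, so different values of $k$ give disjoint families. Since $\varphi$ is nonincreasing and $I=\infty$, the sum over $k$ diverges. ∎

## 6. A zero–one law for lengths of multicurves

In this section $L$ is fixed and $d=2N\ge2$.

**Theorem 6.1.** *Let $c_0$ be a nonempty primitive multicurve, and let $\psi\ge0$ be a bounded measurable function. If $\int_1^\infty\psi(y)y^{d-1}dy=\infty$, then*
$$
\sum_{c\in\Gamma c_0}\psi(\ell_\sigma(c))=\infty\qquad\text{for almost every }\sigma\in\mathcal T_\Sigma(L).
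$$

We will use Mirzakhani's equidistribution theorem [M2]; see also [ES, Theorem 8.1]. It states that, as $y\to\infty$, the measures $y^{-d}\sum_{c\in\Gamma c_0}\delta_{c/y}$ converge weakly to a positive multiple of the Thurston measure on the space $\mathcal{ML}$ of measured laminations.

### 6.1 Linearising the lengths

**Lemma 6.2.** *There is a chart $z:\mathcal T_\Sigma(L)\to\mathbb R^d$, carrying $\mu_{\rm WP}$ to Lebesgue measure, with the following property. For every closed ball $U$ in its image, there is an open subset of $\mathcal{ML}$ parametrised by a nonempty open convex cone $\mathcal C\subset\mathbb R_+^d$. In this parametrisation multicurves have integer coordinates $w$, the Thurston measure is a multiple of Lebesgue measure, and the length of a multicurve is*
$$
\ell_w(z)=\langle w,z\rangle+h_w(z).
$$
*The function $h_w$ is defined for all $w\in\overline{\mathcal C}$, is homogeneous of degree one in $w$, and satisfies*
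$$
\|h_w-h_{w'}\|_{C^1(U)}\le\tfrac1{100}|w-w'|.\tag{6.1}
$$
*Moreover $\kappa|w|\le\ell_w\le K|w|$ on $U$.*

**Proof.** *Coordinates.* Fix a pair of pants decomposition $\gamma_1,\dots,\gamma_N$, with Fenchel–Nielsen coordinates $(\ell_i,\tau_i)$. A multicurve with intersection numbers $m=(m_i)$ meets the pairs of pants in arcs of finitely many types. Restrict $m$ to an open convex cone on which the number of arcs of each type is linear in $m$.

Consider the corresponding standard train track [PH]. It consists of the circles $\gamma_i$ and one branch for each type of arc present. On each side of $\gamma_i$ these branches merge into one, which joins $\gamma_i$ by turning left.

Thus $\gamma_i$ has two branches, with weights $J_i+m_i$ and $J_i$. Here $J_i$ is the total number of additional full turns made by the $m_i$ strands crossing $\gamma_i$. We use the Dehn–Thurston coordinates $w=(J,m)$, in which all branch weights are linear.

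For a large integer $R$, define $\mathcal C$ by the further conditions $Rm_i<J_i<(R+1)m_i$. The numbers of turns of the strands crossing $\gamma_i$ differ by at most one. So each strand makes $j\in\{R,R+1\}$ additional turns. In the broken geodesic of Section 4.1, its segment along $\gamma_i$ has signed length
$$
u=\tau_i+j\ell_i+f+f'.
$$
Here $f,f'$ are the offsets of the feet of the two adjacent orthogeodesics from base points on the two sides of $\gamma_i$. The offsets and the lengths $\delta$ of the orthogeodesics depend only on the arc types, and are analytic functions of $\ell=(\ell_i)$.

*The linear term.* Put $\theta_k=\tanh(\delta_k/2)$. The matrix (4.1) sends the column vector $(1,\xi_k)$ to
$$
e^{u_k/2}\cosh(\delta_k/2)\,(1+\theta_k\xi_k)\cdot(1,\xi_{k+1}),\qquad \xi_{k+1}=e^{-u_k}\frac{\theta_k+\xi_k}{1+\theta_k\xi_k}.
$$
Take the positive periodic solution $(\xi_k)$ given by the Perron eigenvector, for each component of the multicurve. Then
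$$
\ell_w=\sum_k\big(u_k+2\log\cosh(\delta_k/2)\big)+\sum_k2\log(1+\theta_k\xi_k).\tag{6.2}
$$
The numbers of arcs are linear in $m$. So the first sum equals
$$
\sum_iJ_i\ell_i+\sum_im_i(\tau_i+G_i(\ell)),
$$
for analytic functions $G_i$ independent of $R$. Define $z=(\ell_i,\tau_i+G_i(\ell))_i$. This chart preserves volume, and the first sum is $\langle w,z\rangle$. Let $h_w$ be the second sum.

*The remainder.* On a small complex neighbourhood of $U$, independent of $R$, we have $|\theta_k|\le1$ and $|e^{-u_k}|\le q:=Ke^{-\kappa R}$. For large $R$, the maps $\xi_k\mapsto\xi_{k+1}$ send the disc $|\xi|\le\frac12$ into the disc $|\xi|\le3q$, with Lipschitz constant at most $8q$.

Let $\xi_k^{(p)}$ be obtained by starting the recursion from $0$ at the index $k-p$. Then $\xi_k^{(p)}\to\xi_k$, and $|\xi_k^{(p)}-\xi_k^{(p-1)}|\le(8q)^p$. Telescoping gives
$$
2\log(1+\theta_k\xi_k)=\sum_{p\ge1}\chi_{\omega(k,p)},\qquad|\chi_{\omega(k,p)}|\le4(8q)^p.
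$$
The holomorphic function $\chi_{\omega(k,p)}$ depends only on the oriented train path $\omega(k,p)$ from the $(k-p)$th arc to the $k$th. Formula (6.2) holds for either orientation of each component, so
$$
h_w=\tfrac12\sum_\omega n_\omega(w)\,\chi_\omega,\tag{6.3}
$$
where $n_\omega(w)$ is the number of oriented strands following $\omega$.

For given $p$ there are at most $K^p$ such paths, each with at most $KRp$ branches. Unfold the band neighbourhood of the track along $\omega$. The strands in successive branches occupy intervals whose endpoints are linear forms in $w$, of norm at most $KRp$. The number $n_\omega(w)$ is the length of the intersection of these intervals.

This description extends $n_\omega$ to a homogeneous, $KRp$-Lipschitz function on $\overline{\mathcal C}$. By Cauchy's estimates, (6.3) gives
$$
\|h_w-h_{w'}\|_{C^1(U)}\le K\sum_{p\ge1}Rp\,(Kq)^p\,|w-w'|,
$$
with $K$ independent of $R$. The coefficient tends to zero as $R\to\infty$. For large $R$ we also have $\langle w,z\rangle\ge\kappa|w|$ on $U$, with $\kappa$ independent of $R$. Taking $R$ large proves all the assertions. ∎

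### 6.2 First and second moments

**Proof of Theorem 6.1.** Fix $U$ and $\mathcal C$ as in Lemma 6.2, and let $W\subset\mathcal C\cap\mathbb Z^d$ represent the part of $\Gamma c_0$ in $\mathcal C$. Distinct elements of $W$ are not proportional, since the multicurves are primitive. We may assume $\psi\le1$. Put
$$
\psi_Y=\psi\mathbf 1_{[1,Y]},\qquad Z_Y=\sum_{w\in W}\psi_Y(\ell_w),\qquad\Lambda_Y=\int_1^Y\psi(y)y^{d-1}dy.
$$
The constants $K,\kappa$ below may depend on $U$ and $c_0$.

*First moment.* Let $U'\subset U$ be a ball with centre $z_0$ and radius $r$. By (6.1), $\nabla\ell_w$ differs from $w$ by at most $|w|/100$.

Consider the segments of length $r$, parallel to $w$, whose midpoints lie in $z_0+w^\perp$ within $r/2$ of $z_0$. They are contained in $U'$. On each of them $\ell_w$ increases at speed at most $2|w|$, and covers the interval
$$
I_w=\{y:|y-\ell_w(z_0)|\le r|w|/4\}.
$$
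Hence
$$
\int_{U'}\psi_Y(\ell_w)\,dz\ge\kappa\,r^{d-1}|w|^{-1}\int_{I_w}\psi_Y(y)\,dy.
$$

If $|\ell_w(z_0)-y|<\kappa ry$ with $\kappa$ small, then $y\in I_w$ and $|w|$ is comparable to $y$. By homogeneity, the open set $\{w\in\mathcal C:|\ell_w(z_0)-1|<\kappa r\}$ has measure at least a constant times $r$. Equidistribution therefore gives
$$
\#\{w\in W:y\in I_w,\ \kappa y\le|w|\le Ky\}\ge\kappa ry^d\tag{6.4}
$$
for all $y$ beyond a threshold depending on $U'$. Since $\Lambda_Y\to\infty$, we obtain
$$
\liminf_{Y\to\infty}\frac1{\Lambda_Y}\int_{U'}Z_Y\,dz\ge\kappa\operatorname{vol}(U'),\tag{6.5}
$$
with $\kappa$ independent of $U'$.

*Second moment.* The image of Lebesgue measure on $U$ under $\ell_w$ has density at most $K/|w|$. It is supported where $y$ is comparable to $|w|$. Summing over lattice points, the diagonal terms contribute at most $K\Lambda_Y$ to $\int_UZ_Y^2$.

Let $w\ne w'$ in $W$, and put $\nu=|w'|/|w|$ and $v=w'-\nu w$. The angle between $w$ and $w'$ is at most $\pi/2$. So the angle between $w$ and $v$ lies in $[\pi/2,3\pi/4]$, and
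$$
|w||v|/\sqrt2\le|w\wedge w'|\le|w||v|.
$$
By homogeneity and (6.1), the functions
$$
\ell_w/|w|\quad\text{and}\quad(\ell_{w'}-\nu\ell_w)/|v|
$$
have gradients within $1/100$ of $w/|w|$ and $v/|v|$ respectively. Complete them by orthonormal linear coordinates on $\{w,v\}^\perp$. The derivative of the resulting map is within $1/50$ of a fixed matrix whose singular values exceed $1/2$. The map is thus injective on $U$, with Jacobian bounded below.

It follows that the image of Lebesgue measure on $U$ under $(\ell_w,\ell_{w'})$ has density at most $K/|w\wedge w'|$. On its support, with coordinates $(y,y')$, we have $|y'-\nu y|\le K|v|$. Hence on this support
$$
|w|\le Ky,\qquad|w'|\le Ky',\qquad\Big|w'-\frac{y'}yw\Big|\le K\frac{|w\wedge w'|}y.\tag{6.6}
$$

Fix $(y,y')$ and count the pairs satisfying (6.6) and $\Delta\le|w\wedge w'|<2\Delta$, where $\Delta=1,2,4,\dots$ is at most $Kyy'$. Each of the $d$ integer vectors $(w_i,w'_i)$ lies in the parallelogram
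$$
\{(a,b)\in\mathbb R^2:|a|\le Ky,\ |b-ay'/y|\le K\Delta/y\},
$$
whose area is at most $K\Delta$.

If there is any such pair, these vectors span $\mathbb R^2$, because $w\wedge w'\ne0$. Apply Pick's formula to the convex hull of the integer points of the parallelogram. It shows that there are at most $K\Delta$ integer points, and so at most $K\Delta^d$ pairs.

The sum of the densities at $(y,y')$ is therefore at most $K\sum_\Delta\Delta^{d-1}\le K(yy')^{d-1}$. We conclude that
$$
\int_UZ_Y^2\,dz\le K(\Lambda_Y+\Lambda_Y^2).
$$

*Conclusion.* Along a subsequence $Y\to\infty$, the functions $Z_Y/\Lambda_Y$ converge weakly in $L^2(U)$ to some $\zeta$. By (6.5) and Lebesgue differentiation, $\zeta\ge\kappa$ almost everywhere.

If $\sup_YZ_Y$ were finite on a set of positive measure, it would be bounded on a set $S$ of positive measure. This would give $\int_S\zeta=0$, a contradiction. Countably many balls $U$ cover $\mathcal T_\Sigma(L)$, so the proof is complete. ∎

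### 6.3 Application to the geometric recursion

**Proof of Theorem 1.3.** Suppose first that $\int_0^\infty\varphi(x)x^{2N-1}dx<\infty$. We claim that $V^\varepsilon_{g,n}(L)\le K(1+|L|)^{2N}$. This holds for the types $(0,3)$ and $(1,1)$.

For the inductive step, integrate in the variable $y=\ell$ for the $B$-terms and $y=\ell+\ell'$ for the $C$-terms. Each term is bounded by
$$
K\int_0^\infty\varphi([y-\ell_0]_+)\,(1+|L|+y)^{2N-1}dy\le K(1+|L|)^{2N},
$$
where $\ell_0$ is $L_1+L_m$ or $L_1$. This proves the claim. Theorem 1.4(a) then gives convergence in $L^1_{\rm loc}$, and hence almost everywhere. The sufficiency in (b) is Theorem 1.2(a), applied to $\varphi^*$.

For the converses, Proposition 4.2(iii) and induction show that all amplitudes of the model data are bounded below by positive constants on thick parts. Fix $[P_0]\in\mathcal P_\Sigma$, let $\ell_0$ be the length of $\partial P_0\cap\partial\Sigma$, and put $\psi(y)=\varphi([y-\ell_0]_+)$.

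On a thick part, the terms of (1.1) in the orbit of $P_0$ are at least $\kappa\psi(\ell_\sigma(\gamma_P))$. The divergence statement in (a) now follows from Theorem 6.1 with $c_0=\gamma_{P_0}$.

Finally, suppose that $\int_0^\infty\varphi^*(x)x^{d-1}dx=\infty$. Put $a_k=\sup_{[2^k,2^{k+1})}\psi$. On $[2^k,2^{k+1})$ we have $\psi^*\le\sum_{j\ge k}a_j$, so $\sum_k2^{kd}a_k=\infty$.

Choose $y_k\in[2^k,2^{k+1})$ with $\psi(y_k)\ge a_k/2$. Apply (6.4) with $U'=U$. For large $k$, at least $\kappa2^{kd}$ elements $w\in W$ satisfy $y_k\in\ell_w(U)$. Each $w$ does so for only boundedly many $k$. Therefore
$$
\sum_{w\in W}\sup_U\psi(\ell_w)=\infty,
$$
and convergence is not normal. ∎
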